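\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{\mathcal{D}}_2}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\VSP}{\mathrm{VSP}}
\numberwithin{equation}{section}

\title[Components of varieties of power sums]
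{Blow-ups of the quintic del Pezzo $3$-fold as non-reduced components of varieties of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Waring problem, Variety of power sums, Scorza quartic}
\subjclass{Primary 14J45; Secondary 14N05, 14C05}

\begin{document}

\begin{abstract}
To a general rational curve of degree $d$ on the quintic del Pezzo threefold, Takagi and Zucconi associate a quartic form $F_4$ and a threefold of representations of $F_4$ as a sum of $n=\binom{d-1}{2}$ fourth powers. They prove that this threefold is a component of the locus of representations whose summands lie on a fixed surface. We remove the condition on the summands for $d\geq 48$: the threefold is a component of the whole variety of power sums $\VSP(F_4,n)$, and it is generically non-reduced in the natural scheme structure. For every $d\geq 6$ we compute the tangent space at its general point, and we show that $\VSP(F_4,n)$ has a component of larger dimension.
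\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Varieties of power sums}~

The Waring problem asks for the ways of writing a form as a sum of powers of linear forms. We study the family of all such expressions for certain special quartics over $\mC$.

\begin{defn}
Let $K$ be a vector space of linear forms, $\mP(K)$ the space of lines in $K$, and $F\in S^4K$. The \emph{variety of power sums} $\VSP(F,n)$ is the closure in $\Hilb^n\mP(K)$ of
\[
\VSP(F,n)^o:=\bigl\{\{[y_1],\dots,[y_n]\}\mid y_1^4+\dots+y_n^4=F\bigr\}.
\]
Requiring all $[y_i]$ to lie on a subvariety $S$, and then taking the closure, gives the variety $\VSP(F,n;S)$ of power sums \emph{confined in $S$}.
\end{defn}

Our quartics are non-degenerate, that is, their second polars span $S^2K$, and we take $n=\dim S^2K$. In every representation the $y_i^2$ then form a basis of $S^2K$. Hence $\VSP(F,n)^o$ is open in $\VSP(F,n)$, and it is the quotient of
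\[
\{(y_i)\in K^n\mid y_1^4+\dots+y_n^4=F\}
\]
by a finite group acting freely. We give it the scheme structure defined by these equations.

\subsection{The results of Mukai and of Takagi and Zucconi}~

Mukai \cite{Mu} found that $\VSP(F,6)$ is a smooth prime Fano threefold of genus twelve when $F$ is a general ternary quartic. Takagi and Zucconi extended his construction to quartics in more variables.

Let $B\subset\mP^6$ be the smooth quintic del Pezzo threefold and $C\subset B$ a general smooth rational curve of degree $d\geq 6$. Let $A$ be the blow-up of $B$ along $C$, and $\tA$ the blow-up of $A$ along the strict transforms of the bi-secant lines of $C$. The conics of $B$ with two marked points on $C$ are parameterized by a surface $\sH_2\subset\mP(K)$, where $\dim K=d-2$. Their incidence relation determines a non-degenerate quartic $F_4\in S^4K$. Through a general point of $B$ there pass $n:=\binom{d-1}{2}$ of these conics.

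\begin{thm}[{\cite[Theorem 1.3.4]{TZ}}]\label{thm:TZ}
The conics through a point define an injective morphism $\Psi\colon\tA\to\VSP(F_4,n)$, whose image is an irreducible component of $\VSP(F_4,n;\sH_2)$.
\end{thm}

See also \cite{TZ0,TZ3}. By \cite{TZ2}, $F_4$ is the Scorza quartic, in the sense of \cite{DK}, of a general trigonal even spin curve of genus $d-2$.

Mukai's theorem concerns all representations of a quartic. Theorem \ref{thm:TZ} concerns only those confined in $\sH_2$, and so does the conjecture stated in \cite[\S 1.3]{TZ0}. They leave open whether the summands can be moved off $\sH_2$.

\subsection{Main result}~

\begin{thm}\label{thm:main}
Let $C\subset B$ be a general smooth rational curve of degree $d\geq 6$.
\begin{enumerate}[$(1)$]
\item If $d\geq 48$, then $\Psi(\tA)$ is an irreducible component of $\VSP(F_4,n)$.
\item For every $d\geq 6$, the tangent space to $\VSP(F_4,n)^o$ at a general point of $\Psi(\tA)$ is isomorphic to $\bigwedge^2K^*$, of dimension $\binom{d-2}{2}$. In particular, the component in $(1)$ is generically non-reduced.
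\item For every $d\geq 6$, some component of $\VSP(F_4,n)$ of dimension at least four meets $\Psi(\tA)$. For $d=6,7$, the threefold $\Psi(\tA)$ is not a component of $\VSP(F_4,n)$.
\end{enumerate}
\end{thm}

Thus the confinement in Theorem \ref{thm:TZ} can be dropped in all but finitely many degrees. By (3), a lower bound on $d$ is necessary for this, and $\Psi(\tA)$ is never the whole of $\VSP(F_4,n)$. The bound $48$ comes from our general position arguments. The natural guess is that (1) holds from $d=8$ on, where the expected dimension of $\VSP(F_4,n)$ drops to zero. We do not settle the range $8\leq d\leq 47$.

Here is the plan of the proof. The double projection from a point $b\in B$ maps $C$ to a plane curve with $n$ nodes. The summands of $\Psi(b)$ correspond to these nodes, and they form a linear section of the secant variety of the rational normal curve of degree $d$. This description gives (2). It also shows that (1) cannot be proved by a tangent space computation.

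We therefore let $C$ degenerate to a curve with $d-5$ nodes in a hyperplane section of $B$. Then $d-5$ coefficients of the power sum tend to zero, with ratios that we may prescribe. The other summands have only a three-dimensional space of first order deformations. It remains to show that the $d-5$ vanishing summands cannot move. To first order they can move, in one direction for each point of the curve. A second order computation excludes each of these directions.

The use of secant varieties to study nodes of rational plane curves is classical; see \cite{BGI}. For $d=6$ it underlies Coble's relation between rational sextics and quartic symmetroids \cite{EHP}, and the Hankel quartics of Section 3 generalize the symmetroid. A precedent for (2) is due to Ranestad and Voisin \cite{RV}: for a cubic fourfold apolar to a Veronese surface, the variety of power sums is singular along the $K3$ surface of power sums confined in that surface.

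\subsection{Structure of the paper}~

Section 2 expresses $F_4$ through a plane model of $C$. Section 3 proves (2). Section 4 constructs the degenerate curves, and Section 5 uses them to prove (1). Section 6 proves (3) and compares the outcome with Mukai's theorem.

\section{Rational curves on $B$ and their plane models}

We use the following theorem of Lehmann and Tanimoto \cite[Theorem 1.5]{LT}. For $d\geq2$, the space of morphisms $\mP^1\to B$ of degree $d$ has two irreducible components, one of which consists of the covers of lines. Hence every morphism which is birational onto its image is a limit of parameterizations of the general curves $C$ of \cite{TZ}. These curves have $\sN_{C/B}\simeq\sO(d-1)^{\oplus2}$ \cite[Proposition 2.3.2]{TZ}.

\subsection{Double projection from a point}~

Write $B=G(2,W^*)\cap\mP^6$ with $\dim W=5$, and let $\sG$ be the dual of the tautological subbundle. The conics on $B$ are the zero schemes $q_w$ of the non-zero sections $w\in W$ of $\sG$ \cite[Proposition 2.2.1]{TZ}. Two points, possibly infinitely near, which are not on a line of $B$ lie on a unique conic \cite[Corollary 3.2.3]{TZ}. Since $B$ is cut out by quadrics and contains no plane, a line of $B$ cannot meet a smooth conic twice. So two distinct smooth conics have at most one common point.

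For $b\in B$, let $W_b\subset W$ be the three-dimensional space of sections vanishing at $b$, and let $U_b\subset B$ be the complement of the lines through $b$. The space $W_b$ generates $\sG$ on $U_b$, so we have
\begin{equation}\label{eq:euler}
0\to\sO(-1)\to W_b\otimes\sO\to\sG\to0\qquad\text{on }U_b.
\end{equation}
This defines the double projection $p\colon U_b\to\mP(W_b)$. Its fiber over $[w]$ is $q_w\cap U_b$, and lines pull back to hyperplane sections singular at $b$. Let $\Theta\subset\mP(W_b)$ be the locus of singular conics. Over its complement $p$ is smooth, with fibers $q_w\setminus\{b\}$.

\begin{defn}
Let $c\colon\mP^1\to U_b$ be a morphism of degree $d$, not necessarily injective. The pair $(c,b)$ is \emph{admissible} if $f:=p\circ c$ is an immersion, birational onto a curve whose singularities are ordinary multiple points outside $\Theta$. It is \emph{nodal} if, moreover, all of them are double points.
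\end{defn}

Both conditions are open.

\begin{nota}
For an admissible pair there are exactly $n$ pairs $\{s_i,t_i\}$ of distinct points with the same image under $f$. Choose a coordinate $z$ on $\mP^1$ in which they are finite. Let $\sP_m$ be the space of polynomials of degree $\leq m$, and $\ev_r\in\sP_m^*$ the evaluation at $r$. For $r=\infty$ this means the coefficient of $z^m$.

We regard $f$ as an element of $W_b\otimes\sP_d$ and fix a volume form $\det$ on $W_b$. Choose vectors $\nu_i$ representing the multiple points, and write
\begin{gather*}
a_i:=(z-s_i)(z-t_i),\qquad \nu_i=\alpha_if(s_i)=\alpha'_if(t_i),\\
J_i:=\alpha_i\alpha'_i\det(\nu_i,f'(s_i),f'(t_i))\neq0.
\end{gather*}
Locally these data can be chosen holomorphically in $(c,b)$.
\end{nota}

\begin{lem}\label{lem:trans}
Let $X$ be a smooth quasi-projective variety of dimension $m\in\{2,3\}$, and $p\colon X\to\mP^2$ a morphism whose non-empty fibers have dimension $m-2$. Let $\Theta\subsetneq\mP^2$ be a closed set containing the critical values. Let $\Gamma\subset X$ be a smooth complete rational curve. Let $Z\subset\Gamma$ be either empty or a set of four points in one fiber over $\mP^2\setminus\Theta$. Assume that all summands of $\sN_{\Gamma/X}$ have degree $\geq|Z|+3$.

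Then $p$ immerses a general deformation of $\Gamma$ through $Z$ birationally onto a curve which is smooth along $\Theta$. Its singularities are nodes, apart from an ordinary quadruple point at $p(Z)$.
\end{lem}

\begin{proof}
By the assumption on the normal bundle, a subscheme of length $l\leq4$ disjoint from $Z$ imposes $l(m-1)$ conditions on the deformations through $Z$. For the same reason, the tangent directions at $Z$ can be made general.

The locus where $dp$ has rank $\rho$ has dimension $\leq\rho+m-2$. So the tangent directions killed by $dp$ form a family of dimension $\leq2m-3$. The other subschemes to be avoided are:
\begin{itemize}
\item two points in a fiber over $\Theta$, of dimension $\leq 2m-3$;
\item three points in a fiber, of dimension $\leq3m-4$;
\item two points in a fiber over $\mP^2\setminus\Theta$, with tangent directions having the same image, of dimension $\leq4m-5$;
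\item a further point in the fiber of $Z$, of dimension $m-2$.
\end{itemize}
In each case the dimension is less than $l(m-1)$.
\end{proof}

In particular, $(C,b)$ is nodal for general $C$ and $b$.

\subsection{The ambient space of $\sH_2$}~

Let $(c,b)$ be admissible, and set $\sE:=c^*\sG\otimes\Omega_{\mP^1}$. By \eqref{eq:euler} and Serre duality,
\begin{equation}\label{eq:K}
K:=H^0(\sE)\simeq\{x\in\sP_d^*\mid x(f)=0\},\qquad\dim K=d-2.
\end{equation}
The section $c^*\nu_i$ vanishes exactly at $s_i$ and $t_i$, and simply. So $x_i:=c^*\nu_i\,dz/a_i$ is a nowhere vanishing section of $\sE$. Near $s_i$ it lifts to $(\nu_i-\alpha_if)\,dz/a_i$, and similarly near $t_i$. Taking residues and fixing the sign in \eqref{eq:K}, we obtain
\begin{equation}\label{eq:x}
x_i=\frac{\alpha_i\,\ev_{s_i}-\alpha'_i\,\ev_{t_i}}{s_i-t_i}.
\end{equation}
The exterior product of sections of $\sE$ takes values in $H^0(\det\sE)=\sP_{d-4}$, and
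\begin{equation}\label{eq:lambda}
\lambda_{ij}:=x_i\wedge x_j=\frac{\det(\nu_i,\nu_j,f)}{a_ia_j}.
\end{equation}

Now let $c$ parameterize a general curve $C$. By \cite[Theorem 4.2.15]{TZ}, $\sH_2$ is the blow-up of $S^2C=\mP(\sP_2)$ at the points given by the bi-secant lines. It is embedded in $\mP^{d-3}$ by the system $|D|$ of curves of degree $d-3$ through these points. We denote by $h$ the class of a line of $\mP(\sP_2)$.

\begin{lem}
The ambient space of $\sH_2$ is $\mP(K)$, in such a way that the conic $q_w$ marked by the zeros of $a\in\sP_2$ corresponds to $[c^*w\,dz/a]$.
\end{lem}

\begin{proof}
Multiplication by $a/dz$ gives a map $K\to H^0(c^*\sG)/W$. This is a $(d-3)\times(d-2)$ matrix of linear forms in $a$. Its kernel is the space of $w\in W$ vanishing on $\{a=0\}$, so its rank drops exactly at the points given by the bi-secant lines. By the Hilbert--Burch theorem its $d-2$ maximal minors are linearly independent. They therefore form a basis of $H^0(D)$, and they are the coordinates of the kernel.
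\end{proof}

Thus $\Psi(b)=\{[x_1],\dots,[x_n]\}$ for general $b$.

\subsection{The coefficients of the power sum}~

For $[w]\in\mP(W_b)\setminus\Theta$, choose an affine coordinate $\mu$ on $q_w\setminus\{b\}$, depending locally holomorphically on $(w,b)$.

\begin{prop}\label{prop:weights}
In a neighborhood of any admissible pair there are holomorphic functions
\[
\omega_i=(\text{unit})\cdot\bigl(\mu(c(s_i))-\mu(c(t_i))\bigr)\qquad(1\leq i\leq n)
\]
of $(c,b)$ with the following property: whenever $c$ parameterizes a general curve, $F_4=\sum\omega_ix_i^4$ up to a non-zero scalar.
\end{prop}

\begin{proof}
Let $C$ be general. The pairs of conics meeting on $A$ give a reduced divisor $\sD_2\subset\sH_2\times\sH_2$, cut out by a form $\tD$ of bidegree $(2,2)$ on $K\times K$. The polar of $F_4$ with respect to $\tD(x_i,\cdot)$ is $x_i^2$ \cite[\S5.3]{TZ}. Since $\tD(x_i,x_j)=0$ for $i\neq j$, the representation of Theorem \ref{thm:TZ} at a general $b$ is
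\begin{equation}\label{eq:F}
F_4=\sum_i x_i^4/\tD(x_i,x_i).
\end{equation}

The threefold $B$ parameterizes the planes in $W^*$ which are isotropic for three skew forms. So $q_w$ meets $q_{w'}$ if and only if these forms are dependent on $\langle w,w'\rangle^\perp$. This is the vanishing of a $3\times3$ determinant $\Delta(w,w')$, which is a quadratic form in $w\wedge w'$.

On $\sH_2\times\sH_2$, the form $\Delta$ defines a divisor of class $2(h+D)$ on each factor. It contains $\sD_2$ and the prime divisor $\{\Res(a,a')=0\}$. The latter is not contained in $\sD_2$. Indeed, two general conics with a common marked point meet nowhere else on $B$, and their strict transforms are disjoint by \cite[Proposition 4.2.12]{TZ}. Comparing classes, we find, up to a constant,
\begin{equation}\label{eq:Delta}
\Delta(w,w')=\Res(a,a')\,\tD(c^*w\,dz/a,\ c^*w'\,dz/a').
\end{equation}

Let $[w]\in\mP(W_b)\setminus\Theta$. The map $(W_b/w)\otimes\sO\to\sG|_{q_w}(-b)$ is generically an isomorphism between bundles of degree zero, so it is an isomorphism. Thus each $w'\in W$ restricts on $q_w$ to $\xi_0+\mu\xi_1$, with $\xi_0,\xi_1\in W_b/w$. This identifies $W/w$ with $(W_b/w)^2$. Comparing zero loci gives
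\[
\Delta(w,w')=\kappa\det(w,\xi_0,\xi_1),
\]
where $\kappa$ is a unit depending only on $(w,b)$.

Now move $(s_i,t_i)$ with velocity $(\dot s,\dot t)$. The section $w=\nu_i$ vanishing at these two points moves with some velocity $\dot w$. Modulo $\nu_i$, the values of $\dot w$ at $c(s_i)$ and $c(t_i)$ are $\dot s\alpha_if'(s_i)$ and $\dot t\alpha'_if'(t_i)$. The second order terms of $\Delta$ and of $\Res$ along this motion are therefore
\[
\frac{\kappa\,\dot s\dot t\,J_i}{\mu(c(t_i))-\mu(c(s_i))}
\qquad\text{and}\qquad-\dot s\dot t\,(s_i-t_i)^2.
\]
By \eqref{eq:Delta}, $1/\tD(x_i,x_i)$ equals
\[
\omega_i:=\frac{(s_i-t_i)^2}{\kappa J_i}\bigl(\mu(c(s_i))-\mu(c(t_i))\bigr).
\]
This expression is defined and holomorphic near every admissible pair. By continuity, \eqref{eq:F} extends to every $b$ for which $(C,b)$ is admissible.
\end{proof}

\section{Tangent spaces to the varieties of power sums}

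In this section $(c,b)$ is any nodal pair. Set $R_{ij}:=\Res(a_i,a_j)=a_i(s_j)a_i(t_j)$. This is symmetric, and non-zero for $i\neq j$.

\subsection{First order deformations}~

Define symmetric bilinear forms on $K$ by
\[
Q_i(x,y):=(x\otimes y)\left((z-z')\frac{\det(\nu_i,f(z),f(z'))}{a_i(z)a_i(z')}\right),
\]
and write $Q_i(x):=\frac12Q_i(x,x)$.

\begin{lem}\label{lem:Q}
\begin{enumerate}[$(1)$]
\item $Q_i(x_j,v)=-v(a_j^2\lambda_{ij})/R_{ij}$ for $i\neq j$ and $v\in K$.
\item $Q_i(x_j)=0$ for $i\neq j$, and $\chi_i:=Q_i(x_i)\neq0$. So the $Q_i$ form a basis of $S^2K^*$.
\item The map $v\mapsto v(a_i^2\,\cdot\,)$ is an isomorphism from $\{v\in K\mid Q_i(x_i,v)=0\}$ onto $\sP_{d-4}^*$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:x}, $Q_i(x_j,v)=v(La_j\lambda_{ij})$, where
\[
L=\frac1{s_j-t_j}\left(\frac{s_j-z}{a_i(s_j)}-\frac{t_j-z}{a_i(t_j)}\right)=\frac{a_i-a_j}{R_{ij}}.
\]
The last equality holds since both sides are linear and agree at $s_j$ and $t_j$. As $v(f)=0$, we have $v(a_ia_j\lambda_{ij})=0$. This gives (1), and also $Q_i(x_j)=0$. Direct substitution gives $\chi_i=J_i/(s_i-t_i)^3$.

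If $v(a_i^2\,\cdot\,)=0$, then $v$ is a combination of values and first derivatives at $s_i$ and $t_i$. The conditions $v(f)=0$ and $J_i\neq0$ force $v\in\mC x_i$. Now (3) follows by counting dimensions.
\end{proof}

The products $Q_iQ_j$ span the quartic forms on $K$. Hence, for any non-zero $\epsilon_l$, the equation $\sum\epsilon_l(y_l^4-x_l^4)=0$ is equivalent to
\begin{equation}\label{eq:QQ}
\sum_l\epsilon_lQ_i(y_l)Q_j(y_l)=\delta_{ij}\epsilon_i\chi_i^2\qquad\text{for all }i,j.
\end{equation}
Write
\begin{equation}\label{eq:u}
y_i=x_i+v_i,\qquad u_i:=\epsilon_i\chi_i\,v_i(a_i^2\,\cdot\,)\in\sP_{d-4}^*.
\end{equation}
By Lemma \ref{lem:Q}, the linear part of \eqref{eq:QQ} is $2\epsilon_i\chi_iQ_i(x_i,v_i)$ for $i=j$, and $(u_i-u_j)(\lambda_{ij})/R_{ij}$ for $i\neq j$. So the first order deformations correspond to the solutions of
\begin{equation}\label{eq:pair}
u_i(\lambda_{ij})=u_j(\lambda_{ij})\qquad(i\neq j).
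\end{equation}

\begin{prop}\label{prop:tangent}
The space $\{(v_i)\in K^n\mid\sum\epsilon_ix_i^3v_i=0\}$ is isomorphic to $\bigwedge^2K^*$. If $(v_i)$ corresponds to $\tau$, then $v_i=0$ if and only if $\tau(x_i,\cdot)=0$.
\end{prop}

\begin{proof}
Since $x_i$ vanishes nowhere, $y\mapsto x_i\wedge y$ is an isomorphism $K/\mC x_i\to\sP_{d-4}$. So giving $u_i$ amounts to giving the linear form $\tau_i:=u_i(x_i\wedge\cdot\,)$ on $K$, subject to $\tau_i(x_i)=0$. By \eqref{eq:lambda}, the equations \eqref{eq:pair} read $\tau_i(x_j)=-\tau_j(x_i)$. The $x_j$ span $K$, since their squares span $S^2K$. Hence these equations say exactly that $\tau_i=\tau(x_i,\cdot)$ for a unique skew form $\tau$.
\end{proof}

Taking $\epsilon_i=\omega_i$ gives the tangent space asserted in Theorem \ref{thm:main} (2).

\subsection{Hankel quartics}~

For $G\in\sP_{d-6}$, $x\in K$ and $u\in\sP_{d-4}^*$, set
\begin{align*}
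\Phi_G(x)&:=\det\bigl(x(Gz^{l+m})\bigr)_{0\leq l,m\leq3},\\
\disc_u(G)&:=u(G)u(z^2G)-u(zG)^2.
\end{align*}

\begin{lem}\label{lem:Hankel}
The quartic $\Phi_G$ is singular at every $x_i$. The term of degree two in $v$ of $\Phi_G(x_i+v)$ is
\[
-\alpha_i\alpha'_i\,G(s_i)G(t_i)\,\disc_{v(a_i^2\cdot)}(G).
\]
If $v(a_i^2\,\cdot\,)=\ev_r$ with $r\in\mC$, then the term of degree three is $G(r)G(s_i)G(t_i)$ times a linear form in $G$, which depends polynomially on $(v,r)$.
\end{lem}

\begin{proof}
We drop the index $i$. The number $\Phi_G(y)$ is the determinant of the form $(\phi,\psi)\mapsto y(G\phi\psi)$ on $\sP_3$. Write its matrix in the basis $1,z,a,za$, with $2\times2$ blocks $M_{11},M_{12},M_{22}$. Where $M_{11}$ is invertible,
\[
\Phi_G=\det M_{11}\cdot\det(M_{22}-{}^tM_{12}M_{11}^{-1}M_{12}).
\]
At $y=x$ we have $M_{12}=M_{22}=0$ and $\det M_{11}=-\alpha\alpha'G(s)G(t)$. This gives the first two assertions.

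In the last case $\det M_{22}=0$, and the cubic term is
\[
-\frac{G(r)}{s-t}\Bigl(\alpha G(s)\,v(G\phi_s)^2-\alpha'G(t)\,v(G\phi_t)^2\Bigr),
\]
where $\phi_s=(z-r)(z-s)a$ and $\phi_t=(z-r)(z-t)a$. Since $v$ kills the multiples of $(z-r)a^2$, we have $v(G\phi_s)=G(t)v(\phi_s)$ and $v(G\phi_t)=G(s)v(\phi_t)$.
\end{proof}

\section{Nodal rational curves on a hyperplane section of $B$}

In this section and the next, $d\geq48$ and $k:=d-5\geq43$.

\subsection{Construction of the curves}~

Let $Y\subset B$ be a smooth hyperplane section. It is the blow-up of $\mP^1\times\mP^1$ at three points, and the first projection makes it a conic bundle. We may assume that the fibers over $0$ and $\infty$ are smooth. Let $X\to\mP^1$ be its base change by $z\mapsto z^3$. The surface $X$ is the blow-up of $\mP^1\times\mP^1$ at three triples of points.

Set $(m_1,m_2,m_3)=(1,1,1)$ if $d$ is odd and $(2,1,1)$ if $d$ is even. Define $e$ by $d=2e+6-\sum m_l$, and choose $m_l$ points in the $l$-th triple. Consider the graphs of the rational functions of degree $e$ which pass through the chosen points and through no other of the nine. Their strict transforms are sections $\sigma\colon\mP^1\to X$ with normal bundle $\sO(k-1)$. They form an irreducible family of dimension $k$. Those containing a given subscheme of length $l\leq k$ form a family of dimension at most $k-l$. The composite $c_0\colon\mP^1\to X\to Y\subset B$ has degree $d$.

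Fix a general $b\in B$. Then $b\notin Y$, and no line through $b$ meets one of the ten lines of $Y$. So $p$ induces a map $X\dashrightarrow\mP(W_b)$ which is defined and quasi-finite outside a finite set.

The projection of $B$ from a smooth conic is birational onto $\mP^3$ \cite[Proposition 3.1.1]{TZ}. So a fixed smooth fiber of $Y$ lies in no hyperplane section singular at the general point $b$. Hence only finitely many lines of $\mP(W_b)$ contain the image of a component of a fiber of $X\to\mP^1$. Let $\Theta'$ be a curve containing these lines, the set $\Theta$, and the critical values of $X\dashrightarrow\mP(W_b)$.

By Lemma \ref{lem:trans}, for general $\sigma$ the pair $(c_0,b)$ is nodal and all $[\nu_i]$ lie outside $\Theta'$. In particular, $C_0:=c_0(\mP^1)$ is a nodal curve with normalization $c_0$. Its arithmetic genus is
\[
2(e-1)-\sum\binom{m_l}{2}=k.
\]
So $c_0(s_j)=c_0(t_j)$ for exactly $k$ of the $n$ indices.

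\begin{nota}
Let $N=\{1,\dots,k\}$ be the set of these indices, and $\zeta$ a primitive cube root of unity. For $j\in N$ we may assume that $t_j=\zeta s_j$. We set $P_j:=\sigma(s_j)\in X$.

For a variable point of $X$, we write $s$ for its coordinate on the base and $[\nu]$ for its image in $\mP(W_b)$, and we put $a:=(z-s)(z-\zeta s)$.
\end{nota}

The numbers $s_j^3$ $(j\in N)$ are distinct and non-zero. Any three of the $a_j$ $(j\in N)$ form a basis of $\sP_2$. Moreover,
\begin{equation}\label{eq:R}
R_{ij}=\zeta^2(s_i-s_j)(s_i^3-s_j^3)\qquad(i,j\in N).
\end{equation}

\subsection{Separating the branches at the nodes}

\begin{lem}\label{lem:indep}
\begin{enumerate}[$(1)$]
\item The vectors $x_j$ $(j\in N)$ are linearly independent.
\item The function $\omega_i$ vanishes at $c_0$ if and only if $i\in N$. The space of morphisms $\mP^1\to B$ is smooth at $c_0$, and $c\mapsto(\omega_j)_{j\in N}$ is a submersion there.
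\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H=-K_Y$ be the hyperplane class. By \eqref{eq:x}, the $x_j$ are the conditions for a section of $c_0^*H$ to descend to $C_0$. So it suffices to show that $H^1(C_0,H)=0$. Since $H^1(Y,H)=0$, this group injects into $H^2(Y,H-C_0)=H^0(Y,C_0-2H)^*$. The latter vanishes because $C_0-2H$ has degree $-1$ on the fibers of the conic bundle.

(2) The first assertion follows from Proposition \ref{prop:weights}. The bundle $c_0^*T_Y$ is an extension of $\sO(6)$ by $\sO(k-1)$. Hence $H^1(c_0^*T_B)=0$, and $H^0(c_0^*T_B)\to H^0(c_0^*\sN_{Y/B})=\sP_d$ is onto.

Let $g$ be the linear form defining $Y$. As $[\nu_j]\notin\Theta'$, the conic $q_{\nu_j}$ is transversal to $Y$ at $c_0(s_j)$. So $g$, divided by a component of $p$ which does not vanish there, is a local coordinate on the nearby conics. Thus $\omega_j=(\text{unit})\cdot x_j(c^*g)$. Since $c_0^*g=0$, the differential of $\omega_j$ is a non-zero multiple of $x_j$ composed with the surjection above. Now apply (1).
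\end{proof}

\subsection{General position of the nodes}~

For $r\in\mC$, let $\xi_j\in\sE|_{2r}\simeq\mC^4$ be the $1$-jet of $x_j$ at $r$. Choose coordinates $\nu^1,\nu^2,\nu^3$ on $W_b$ such that $f(z)$ is proportional to $(r-z,0,1)$ modulo $(z-r)^2$. Then $\{\nu^2=0\}$ is the tangent line of $f$ at $r$. Modulo $f(z)$ and $(z-r)^2$, a vector $\nu$ equals $(\nu^1+(z-r)\nu^3,\nu^2,0)$. Hence, if $a_j(r)\neq0$, then $\xi_j$ is the value at $P_j$ of
\begin{equation}\label{eq:xi}
\xi=\frac1{a(r)}\bigl(\nu^1,\ \nu^2,\ \nu^3-\theta\nu^1,\ -\theta\nu^2\bigr),
\end{equation}
where
\[
\theta:=\frac1{r-s}+\frac1{r-\zeta s}=\frac{3r^2}{r^3-s^3}-\frac1{r-\zeta^2s}.
\]
At most one $j$ has $a_j(r)=0$.

\begin{lem}\label{lem:gp}
For general $\sigma$ the following hold, all indices being in $N$.
\begin{enumerate}[$(1)$]
\item No three of the $[\nu_j]$ are collinear. For $i\neq j$, the tangent direction of the fiber of $X$ at $P_i$ is not mapped to the direction of the line joining $[\nu_i]$ and $[\nu_j]$.
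\item Let $\varphi(\nu,s)\neq0$ be a polynomial which is a linear form in $\nu$. If $\deg_s\varphi\leq6$, then $\varphi$ vanishes at no more than $20$ of the $P_i$. If $\deg_s\varphi\leq2$ and $\varphi(\nu_j,s)\equiv0$, then $\varphi$ vanishes at no more than five $P_i$ with $i\neq j$.
\item The tangent line of $f$ at $\zeta^2s_j$ does not contain $[\nu_j]$.
\item For no $r\in\mC$ does a non-zero quadratic form vanish at all the $\xi_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The normal displacements of $\sigma$ at any $k$ points are independent. Those at $s_j$ and $t_j$ move the $j$-th node in an arbitrary direction. Since $42\leq k$, the map sending $\sigma$ to any $21$ of the $P_j$ is a submersion. So, for general $\sigma$, any $21$ of the $P_j$ are general points of $X$. This gives (1).

A general fiber of $X$ is not mapped into a line, so no $\varphi$ as in (2) vanishes identically on $X$. The two spaces of polynomials in (2) have dimensions $21$ and $6$, and (2) follows.

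For (3), keep $P_j$ fixed and vary the $1$-jet of $\sigma$ at $\zeta^2s_j$. The map $X\dashrightarrow\mP(W_b)$ is generically \'etale along that fiber, because the fiber contains a point over $[\nu_j]$. So the tangent line is general.

For (4), substitute $a(r)\xi$ in a non-zero quadratic form. We get a non-zero polynomial in $(\nu,\theta)$, of degree $\leq2$ in $\theta$. The three points of $X$ over a general point of $Y$ have the same general $\nu$ and three distinct values of $\theta$. So the polynomial does not vanish identically on $X$. The curves on $X$ obtained in this way depend on $r$, the coordinates on $W_b$ and the quadric, that is, on at most $1+8+9=18$ parameters. None of them contains $19$ general points.
\end{proof}

The construction is symmetric under $z\mapsto1/z$. From now on we fix a section $\sigma$ which is general for both coordinates.

\section{The component of $\VSP(F_4,n)$}

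In this section the indices run over $N$, except in \ref{subsection:main}. For non-zero constants $\epsilon_j$, consider the following equations in $(y_j)\in K^N$:
\begin{align}
\sum_{l\in N}\epsilon_lQ_i(y_l)Q_j(y_l)&=\delta_{ij}\epsilon_i\chi_i^2&&(i,j\in N),\label{eq:E1}\\
\sum_{l\in N}\epsilon_l\Phi_G(y_l)&=0&&(G\in\sP_{k-1}).\label{eq:E2}
\end{align}
Our goal is to choose $\epsilon$ so that $(x_j)$ is an isolated solution. We use the notation \eqref{eq:u} and set $\eta_j:=\alpha_j\alpha'_j/(\epsilon_j\chi_j^2)$. The linear part of \eqref{eq:E1} gives \eqref{eq:pair} for $i,j\in N$. By Lemma \ref{lem:Hankel}, the quadratic part of \eqref{eq:E2} gives
\begin{equation}\label{eq:quad}
\sum_j\eta_j\,G(s_j)G(t_j)\,\disc_{u_j}(G)=0.
\end{equation}
A non-zero $G\in\sP_{k-1}$ cannot have $k$ distinct roots. Therefore the $k$ quadrics $G(s_j)G(t_j)$ on the $k$-dimensional space $\sP_{k-1}$ form a regular sequence.

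\subsection{The leading terms of a deformation}

\begin{prop}\label{prop:first}
For general $\epsilon$, every solution $(u_j)_{j\in N}$ of \eqref{eq:pair} and \eqref{eq:quad} has the form $u_j=\gamma\,\ev_r$, where $\gamma\in\mC$ and $r\in\mP^1$ do not depend on $j$.
\end{prop}

\begin{proof}~

\noindent{\bf Step 1.} \emph{There are disjoint pairs of indices, which we call partners, with the following properties. If $j$ has no partner, then $u_j=\gamma_j\ev_{r_j}$ for some $\gamma_j$ and $r_j$. If $j$ has the partner $l$, then $u_j\in\langle\ev_{s_l},\ev_{t_l}\rangle$.}

The syzygies of a regular sequence are generated by the Koszul relations. So
\begin{equation}\label{eq:koszul}
\eta_j\disc_{u_j}(G)=\sum_l\kappa_{jl}\,G(s_l)G(t_l)
\end{equation}
for a constant skew matrix $(\kappa_{jl})$. The bivectors $G\wedge zG$ span $\bigwedge^2\sP_k$, since the polynomials $(z'-z)G(z)G(z')$ span the antisymmetric ones. Thus \eqref{eq:koszul} is equivalent to the following equality of skew forms on $\sP_k$:
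\[
u_j\wedge u_j(z\,\cdot\,)=\sum_l\frac{\kappa_{jl}}{t_l-s_l}\,\ev_{s_l}\wedge\ev_{t_l}.
\]

Suppose that the right side has $m$ non-zero terms, so $m\leq k-1$. The evaluation map $\sP_k\to\mC^{2m}$ has maximal rank. So the right side has rank $2m$ if $2m\leq k+1$, and rank at least $2(k+1)-2m\geq4$ otherwise. The left side has rank at most two. Hence $m\leq1$.

If $m=0$, then $u_j$ kills $L\sP_k$ for some non-zero $L\in\sP_1$, so it is a multiple of an evaluation. If $\kappa_{jl}\neq0$, then $u_j$ and $u_j(z\,\cdot\,)$ kill $a_l\sP_{k-2}$. So $u_j$ kills $a_l\sP_{k-1}$ and lies in $\langle\ev_{s_l},\ev_{t_l}\rangle$. In this case we call $j$ and $l$ partners. This completes Step 1.

We record two formulas. If $j$ has no partner, define a linear form on $W_b$ by $\ell_j:=\gamma_j\cdot(\det(\,\cdot\,,\nu_j,f)/a_j)(r_j)$. It is non-zero if $u_j\neq0$, because $f$ has only two branches at $[\nu_j]$ and both are smooth. We have
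\begin{equation}\label{eq:ell}
\ell_j(\nu_j)=0,\qquad\ell_j(\nu_i)=a_i(r_j)\,u_j(\lambda_{ij}).
\end{equation}
If $j$ has the partner $l$, then for $i\neq j,l$
\begin{equation}\label{eq:partner}
u_j(\lambda_{ij})=\det(\nu_i,\nu_j,\nu_l)\left(\frac{\gamma'}{a_i(s_l)}+\frac{\gamma''}{a_i(t_l)}\right),
\end{equation}
where $\gamma',\gamma''$ are fixed non-zero multiples of the two coefficients of $u_j$.

\medskip
\noindent{\bf Step 2.} \emph{If $u\neq0$, then at least $36$ indices $j$ have no partner and satisfy $u_j\neq0$.}

Suppose that $u_i=u_{i'}=0$, where $i\neq i'$ are either partners or both without partner. By \eqref{eq:pair}, every other $u_j$ kills $\lambda_{ij}$ and $\lambda_{i'j}$. If $j$ has no partner, then $u_j=0$ by \eqref{eq:ell} and Lemma \ref{lem:gp} (1). If $j$ has the partner $l$, then \eqref{eq:partner} shows that $\gamma'\ev_{t_l}+\gamma''\ev_{s_l}$ kills the basis $a_i,a_{i'},a_l$ of $\sP_2$. So again $u_j=0$. Thus $u=0$.

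Now fix a non-empty system of partners. The solutions of \eqref{eq:pair} of the shape given in Step 1 form a closed cone, which does not depend on $\epsilon$. By the previous paragraph, its projection to the four coordinates of one pair of partners is finite. So its projectivization has dimension $\leq3$. For each pair of partners, the relation $\kappa_{jl}=-\kappa_{lj}\neq0$ expresses $\epsilon_j/\epsilon_l$ as a rational function on this projectivization. For general $\epsilon$ there are therefore at most three pairs.

At most one index without partner has $u_j=0$. This leaves at least $k-7\geq36$ indices.

\medskip
\noindent{\bf Step 3.} \emph{On the indices of Step 2, $r_j$ takes at most seven values.}

Suppose that eight of these indices have distinct $r_j$. Write $j\to l$ if $l\neq j$ and $a_l(r_j)=0$. For each $j$ there is at most one such $l$. Choose four of the eight indices successively, following an arrow to a new one among the eight whenever possible. Only the last chosen index can point to one of the other four, and we discard its target. At least three indices remain, and two of them are not joined by arrows in both directions. After renumbering, we have six indices with distinct $r_j$ and
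\begin{equation}\label{eq:six}
a_5(r_j)a_6(r_j)\neq0\quad(j\leq4),\qquad a_6(r_5)\neq0.
\end{equation}
We show that a general $\sigma$ admits no such solution of \eqref{eq:pair}.

Fix general points $P_1,\dots,P_6$. Consider the data $(\tau_{ij},r_j,\ell_j)_{i,j\leq6}$, where $\tau_{ij}:=u_j(\lambda_{ij})$. By \eqref{eq:pair} the matrix $(\tau_{ij})$ is skew.

Three off-diagonal entries of its $j$-th column determine $(r_j,\ell_j)$ up to finitely many choices. Indeed, write $\nu_j=\sum\kappa_i\nu_i$, the sum being over the three rows in question. All $\kappa_i$ are non-zero, and \eqref{eq:ell} gives
\[
\sum\kappa_i\tau_{ij}\,a_i(r_j)=0.
\]
The three $\tau_{ij}$ are not all zero because $\ell_j\neq0$, and the $a_i$ are independent. So this is a non-trivial equation for $r_j$. Then \eqref{eq:ell} determines $\ell_j$.

Consequently $(\tau_{ij})_{i,j\leq4}$ determines $(r_j,\ell_j)$ for $j\leq4$, up to finitely many choices. By \eqref{eq:ell} and \eqref{eq:six} it then determines $\tau_{5j}$ and $\tau_{6j}$ for $j\leq4$, next $(r_5,\ell_5)$ and $(r_6,\ell_6)$, and finally $\tau_{65}$. Up to a common scalar, the data thus vary in a set of dimension $\leq5$ which depends only on $P_1,\dots,P_6$.

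Given the data, each $j\leq6$ imposes a condition on $\sigma$ at $r_j$.
\begin{itemize}
\item Suppose that $r_j$ is none of the $s_i,t_i$ $(i\leq6)$. Then $\sigma(r_j)$ is mapped to the line $\{\ell_j=0\}$. This line contains $[\nu_j]\notin\Theta'$, so there are only finitely many possibilities for $\sigma(r_j)$.
\item Suppose that $r_j\in\{s_j,t_j\}$. Then $\{\ell_j=0\}$ is the tangent line of $f$ at $r_j$. This determines the tangent direction of $\sigma$ at $r_j$.
\item Suppose that $r_j\in\{s_i,t_i\}$ with $i\neq j$, $i\leq6$. Then $\ell_j$ determines the vector $\gamma_jf(r_j)\in\mC\nu_i$, and $\tau_{ij}$ determines $\gamma_j\det(\nu_i,\nu_j,f'(r_j))$. So we know the derivative along $\sigma$ of an affine equation of the line joining $[\nu_i]$ and $[\nu_j]$. By Lemma \ref{lem:gp} (1), this determines the tangent direction of $\sigma$ at $r_j$.
\end{itemize}
The twelve points $\sigma(s_i),\sigma(t_i)$ are fixed as well, and the $r_j$ are distinct. Hence $\sigma$ contains one of finitely many subschemes of length $18$. Letting the $P_i$ and the data vary, we find that such sections form a set of dimension at most $12+5+(k-18)<k$.

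\medskip
\noindent{\bf Step 4.} \emph{Conclusion.}

Let $u\neq0$. By Steps 2 and 3 there is a set $I$ of six indices with $u_i=\gamma_i\ev_r\neq0$ for the same $r$. We have $(\gamma_i-\gamma_{i'})\lambda_{ii'}(r)=0$. By \eqref{eq:ell} and Lemma \ref{lem:gp} (1), for each $i$ at most one $i'\neq i$ has $\lambda_{ii'}(r)=0$. So the $\gamma_i$ $(i\in I)$ have a common value $\gamma$.

For $j\notin I$, set $\ell:=\gamma\cdot(\det(\,\cdot\,,\nu_j,f)/a_j)(r)\neq0$. If $j$ has no partner, then by \eqref{eq:pair} the polynomial
\[
\ell_j(\nu)a(r)-\ell(\nu)a(r_j)
\]
vanishes at $P_i$ for all $i\in I$. By Lemma \ref{lem:gp} (2) it is zero. Hence $r_j=r$ and $u_j=\gamma\,\ev_r$.

Suppose that $j$ has a partner $l$. Apply \eqref{eq:pair} and \eqref{eq:partner} to the indices $i$ without partner, of which there are at least $37$. Lemma \ref{lem:gp} (2) gives the identity
\[
\det(\nu,\nu_j,\nu_l)\,a(r)\bigl(\gamma'a(t_l)+\gamma''a(s_l)\bigr)=\ell(\nu)\,a(s_l)a(t_l).
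\]
As a polynomial in $s$, the right side has degree four, and all its roots satisfy $s^3=s_l^3$. So $r\neq\infty$ and $r^3=s_l^3$. Exchanging $j$ and $l$ gives $r^3=s_j^3$, a contradiction. Hence there are no partners.
\end{proof}

\subsection{The second order obstruction}~

We now show that none of the directions found in Proposition \ref{prop:first} can be integrated.

\begin{lem}\label{lem:second}
Let $r\in\mC$, and let $\Pi\subset\sP_{d-4}^*$ be the two-dimensional space of functionals which kill the multiples of $(z-r)^2$.
\begin{enumerate}[$(1)$]
\item If $u_j\in\Pi$ $(j\in N)$ satisfy \eqref{eq:pair}, then they are all equal.
\item Set $\rho_j:=\lambda_{j1}(r)/R_{j1}$ for $j\neq1$. There are no $u_j\in\Pi$ such that
\[
(u_i-u_j)(\lambda_{ij})=R_{ij}\rho_i\rho_j\qquad\text{for all }i,j\neq1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The exterior product identifies $\Pi$ with a pencil of skew forms on $\sE|_{2r}=\mC^4$, in such a way that $u(\lambda_{ij})=u(\xi_i,\xi_j)$. Its only degenerate member is $\ev_r$, whose kernel consists of the jets vanishing at $r$. No $\xi_j$ is such a jet.

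(1) By Lemma \ref{lem:gp} (4) the $\xi_j$ span $\mC^4$. As in Proposition \ref{prop:tangent}, there is a skew form $u$ on $\mC^4$ with $u(\xi_j,\cdot)=u_j(\xi_j,\cdot)$ for all $j$.

Suppose that $u\notin\Pi$, and let $u^1,u^2,u^3$ be a basis of $\Pi+\mC u$. The $3$-form $\iota_\xi u^1\wedge\iota_\xi u^2\wedge\iota_\xi u^3$ is killed by $\iota_\xi$. So it equals $E(\xi)\,\iota_\xi\mathrm{vol}$ for a quadratic form $E$. The zero set of $E$ is the union of the kernels of the degenerate members of the net. This is a one-parameter family of lines in $\mP^3$, so $E\neq0$. Each $\xi_j$ lies in the kernel of $u-u_j$, hence $E(\xi_j)=0$. This contradicts Lemma \ref{lem:gp} (4).

Thus $u\in\Pi$, and $(u-u_j)(\xi_j,\cdot)=0$ forces $u_j=u$.

(2) Suppose that such $u_j$ exist. We use only the indices $j\neq1$ with $a_j(r)\neq0$. Let $\sum\kappa_j\xi_j=0$ be a linear relation, and set $M_m:=\sum\kappa_j\rho_js_j^m$. Multiply the given equations, which also hold for $i=j$, by $\kappa_i\kappa_j$ and sum. The left side vanishes, and \eqref{eq:R} gives
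\[
M_0M_4-M_1M_3=0.
\]
So the vectors $(M_0,M_1,M_3,M_4)$ arising from relations form a space of dimension $\leq2$. Dually, the polynomials $\phi\in\langle1,s,s^3,s^4\rangle$ for which $\rho_j\phi(s_j)$ is a linear function of $\xi_j$ form a space of dimension $\geq2$. Choose such a $\phi$ which is not a multiple of
\[
R(s):=\zeta^2(s-s_1)(s^3-s_1^3)\in\langle1,s,s^3,s^4\rangle.
\]

We have $\rho_j=\ell(\nu_j)/(a_j(r)R(s_j))$, where $\ell:=(\det(\,\cdot\,,\nu_1,f)/a_1)(r)\neq0$. By \eqref{eq:xi} there are constants $g_1,\dots,g_4$ such that
\[
\ell(\nu)\frac{\phi(s)}{R(s)}=g_1\nu^1+g_2\nu^2+g_3\nu^3-\theta\,(g_3\nu^1+g_4\nu^2)
\]
at no fewer than $k-2$ of the $P_j$. After multiplication by $R(s)a(r)$ both sides have degree $\leq6$ in $s$. By Lemma \ref{lem:gp} (2) this is an identity in $(\nu,s)$.

Since $\phi/R$ is not constant, $\phi/R=g+g'\theta$ with constants $g$ and $g'\neq0$. Then
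\[
g\ell=g_1\nu^1+g_2\nu^2+g_3\nu^3,\qquad g'\ell=-g_3\nu^1-g_4\nu^2.
\]
So $g_3=0$, and $\ell$ is a multiple of $\nu^2$. As $\ell(\nu_1)=0$, the tangent line of $f$ at $r$ contains $[\nu_1]$.

Moreover $\theta R\in\langle1,s,s^3,s^4\rangle$. The function $\theta$ has a pole at $s=r$, so $r^3=s_1^3$. Then
\[
\theta R=-\zeta^2(s-s_1)(2r^2-\zeta^2rs-\zeta s^2).
\]
The coefficient of $s^2$ vanishes only if $r=\zeta^2s_1$. This contradicts Lemma \ref{lem:gp} (3).
\end{proof}

\begin{prop}\label{prop:rigid}
There are non-zero $\epsilon_j$ for which $(x_j)_{j\in N}$ is an isolated solution of \eqref{eq:E1} and \eqref{eq:E2}.
\end{prop}

\begin{proof}
Let $\epsilon$ be general, and suppose that there is a non-constant holomorphic arc of solutions through $(x_j)$. The equations \eqref{eq:E1} with $i=j$ give $Q_j(x_j,v_j)=O(|v|^2)$. By Lemma \ref{lem:Q} (3), $u$ and $v$ vanish to the same order along the arc. The leading coefficient of $u$ satisfies \eqref{eq:pair} and \eqref{eq:quad}. By Proposition \ref{prop:first} it is a multiple of $(\ev_{r_0},\dots,\ev_{r_0})$ for some $r_0\in\mP^1$.

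Assume for now that $r_0\neq\infty$. Define functions on the arc by $\gamma:=u_1(1)$ and $r:=u_1(z)/u_1(1)$, and write $u_j=\gamma\,\ev_r+u'_j$. Then $r\to r_0$, $u'=o(\gamma)$, and $u'_1(1)=u'_1(z)=0$. Also
\[
v_j=\gamma\,\epsilon_j^{-1}\bar v_j(r_0)+o(\gamma),
\]
where $\bar v_j(r)\in K$ is defined by $Q_j(x_j,\bar v_j)=0$ and $\chi_j\bar v_j(a_j^2\,\cdot\,)=\ev_r$.

On the space of tuples $u'$ with $u'_1(1)=u'_1(z)=0$, consider the linear map
\[
\sL_r(u'):=\Bigl(\bigl(u'_j((z-r)^2\,\cdot\,)\bigr)_j,\ \bigl((u'_i-u'_j)(\lambda_{ij})\bigr)_{i\neq j}\Bigr).
\]
By Lemma \ref{lem:second} (1) it is injective for every $r\in\mC$. We claim that
\begin{equation}\label{eq:expansion}
\sL_{r_0}(u')=\gamma^2\sum_l\epsilon_l^{-1}\mathbf b_l(r_0)+o(|u'|+|\gamma|^2),
\end{equation}
where the vectors $\mathbf b_l(r)$ are continuous in $r$ and independent of $\epsilon$.

For the first group of components, note that
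\[
\disc_{u_j}(G)=\gamma\,G(r)\,u'_j((z-r)^2G)+O(|u'|^2).
\]
Divide \eqref{eq:E2} by $\gamma$ and apply Lemma \ref{lem:Hankel}. We obtain
\begin{multline*}
G(r_0)\sum_j\eta_jG(s_j)G(t_j)\Bigl(u'_j((z-r_0)^2G)-\gamma^2\epsilon_j^{-1}L_j(G)\Bigr)\\
=o(|u'|+|\gamma|^2),
\end{multline*}
where the linear forms $L_j$ depend continuously on $r_0$ and not on $\epsilon$. A regular sequence of quadrics has no linear syzygies. So each bracket is $o(|u'|+|\gamma|^2)$, as required.

The second group of components comes from the expansion of \eqref{eq:E1} to order two. In it, the quadratic term of the $l$-th summand is $\gamma^2\epsilon_l^{-1}$ times a quadratic function of $\bar v_l(r_0)$, up to $o(\gamma^2)$. This proves \eqref{eq:expansion}.

We need only some components of $\mathbf b_1(r)$. In the first group, those with $j\neq1$ are zero. In the second group, by Lemma \ref{lem:Q} (1), those with $i,j\neq1$ are
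\begin{equation}\label{eq:b1}
-R_{ij}\,Q_i(x_1,\bar v_1(r))\,Q_j(x_1,\bar v_1(r))=-\chi_1^{-2}R_{ij}\rho_i\rho_j.
\end{equation}

Since $\sL_{r_0}$ is injective, \eqref{eq:expansion} gives $u'=O(\gamma^2)$. Dividing by $\gamma^2$ and passing to the limit, we get
\begin{equation}\label{eq:image}
\sum_l\epsilon_l^{-1}\mathbf b_l(r_0)\in\operatorname{Im}\sL_{r_0}.
\end{equation}

Suppose now that the proposition is false. Take a sequence of general $\epsilon$ with $\epsilon_1/\epsilon_l\to0$ for all $l\neq1$, and an arc for each of them. We may assume that the points $r_0$ converge to some $r\in\mP^1$. Replacing $z$ by $1/z$ if necessary, which only rescales the $x_j$ and $\epsilon_j$ by fixed constants, we may assume that $r\neq\infty$.

The maps $\sL_r$ have constant rank, so \eqref{eq:image} gives $\mathbf b_1(r)\in\operatorname{Im}\sL_r$ in the limit. A preimage has $u'_j\in\Pi$ for $j\neq1$. By \eqref{eq:b1} this contradicts Lemma \ref{lem:second} (2).
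\end{proof}

\subsection{Proof of the main theorem}\label{subsection:main}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ $(1)$ and $(2)$]
Choose $\epsilon$ as in Proposition \ref{prop:rigid}. By Lemma \ref{lem:indep} (2) there is a holomorphic family $c_\delta$, $|\delta|\ll1$, starting at $c_0$, along which $\omega_j=\delta\epsilon_j$ for all $j\in N$. We trivialize the spaces $K$ along this family.

In the equation $\sum_{i=1}^n\omega_i(y_i^4-x_i^4)=0$, substitute $y_i=x_i+\delta v_i$ for $i\notin N$ and divide by $\delta$. The resulting equations are holomorphic at $\delta=0$, where they become
\begin{equation}\label{eq:limit}
4\sum_{i\notin N}\omega_ix_i^3v_i+\sum_{j\in N}\epsilon_j(y_j^4-x_j^4)=0.
\end{equation}
For every $\delta$ they have the solution $v_i=0$, $y_j=x_j$.

The quartics $\Phi_G$ and $Q_jQ_l$ $(j,l\in N)$ are singular at each $x_i$ with $i\notin N$. Pairing \eqref{eq:limit} with them gives \eqref{eq:E1} and \eqref{eq:E2}. So every nearby solution of \eqref{eq:limit} has $y_j=x_j$ for all $j\in N$. By Proposition \ref{prop:tangent}, the possible $(v_i)$ then form the space
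\[
\textstyle\bigwedge^2\bigl(K/\langle x_j\mid j\in N\rangle\bigr)^*.
\]
By Lemma \ref{lem:indep} (1) the quotient has dimension $(d-2)-k=3$. So this space has dimension three.

By upper semi-continuity of fiber dimension, the set $\{\sum\omega_i(y_i^4-x_i^4)=0\}$ has dimension $\leq3$ at $(x_i)$ for small $\delta\neq0$. The same bound holds for all pairs near such a $(c_\delta,b)$. The condition is constructible, and by \cite{LT} these pairs are Zariski dense among the pairs considered in \cite{TZ}. Proposition \ref{prop:weights} now shows that $\VSP(F_4,n)$ has dimension $\leq3$ at $\Psi(b)$ for general $C$ and $b$. Since $\Psi(\tA)$ is a closed irreducible threefold, it is a component.

By Proposition \ref{prop:tangent}, the tangent space at its general point has dimension $\binom{d-2}{2}>3$. So this component is generically non-reduced.
\end{proof}

\section{Comparison with Mukai's result}

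Mukai's theorem corresponds to $d=5$. There $\binom{d-2}{2}=3$, in agreement with the smoothness of his threefold, and $\tA$ maps onto the whole variety of power sums \cite[\S6]{TZ}. We show that surjectivity fails in every higher degree. For $d\geq8$ the reason is that $F_4$ contains a ternary quartic as a partial sum of six terms.

\begin{proof}[Proof of Theorem $\ref{thm:main}$ $(3)$]
For $d=6,7$ we have $n\dim K-\dim S^4K=5$. So every component of $\VSP(F_4,n)$ has dimension at least five.

Let $d\geq8$, and let $c$ parameterize a general curve $C$. Consider the multiplication map
\[
\sP_4\times H^0(c^*\sG\otimes\sO_{\mP^1}(-4))\to H^0(c^*\sG)/W.
\]
It consists of $d-3$ bilinear forms on a product of projective spaces of dimension at least $4+(d-7)$. So these forms have a common zero. Hence some conic $q$ contains a subscheme $Z\subset C$ of length four.

The conic $q$ is smooth. Indeed, $C$ has no tri-secant line, its bi-secant lines are disjoint, and none of them supports a double line \cite[Propositions 2.2.1 and 2.4.1]{TZ}. Moreover, no line through a general $b\in q$ meets $C$. This is because, in the plane of lines on $B$, those meeting $C$ form an irreducible curve of degree $d$ \cite[Proposition 2.4.4]{TZ}, while those meeting $q$ form a curve of degree at most two.

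Consider all triples $(C,Z,q)$ with $\sN_{C/B}\simeq\sO(d-1)^{\oplus2}$, $q$ a smooth conic, and $Z\subset C\cap q$ of length four. Since $H^1(\sN_{C/B}(-Z))=0$, they form a variety which is smooth over the smooth variety of pairs $(Z,q)$. Take a connected component dominating the space of curves. Within it we may first make $Z$ reduced and then apply Lemma \ref{lem:trans}, as $d-1\geq7$. Admissibility is open. It follows that a general $C$ has a smooth conic $q$ meeting it in four distinct points, such that $(C,b)$ is admissible for general $b\in q$.

For such $b$, Proposition \ref{prop:weights} gives $F_4=\sum\omega_ix_i^4$, and this representation is $\Psi(b)$. Let $x_1,\dots,x_6$ correspond to the six pairs among the four points. By \eqref{eq:x} they lie in a three-dimensional subspace $K'\subset K$. The fibers of the map $(K')^6\to S^4K'$, $(y_i)\mapsto\sum y_i^4$, have dimension at least $18-15=3$ at every point. So these six summands move in a family of dimension at least three while the others stay fixed.

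Each of the other summands corresponds to a smooth conic meeting $q$ only at $b$. It therefore varies when $b$ moves on $q$. Hence $\VSP(F_4,n)$ has dimension at least four at $\Psi(b)$.
\end{proof}

\end{document}
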